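\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{dfn}{Definition}
\newtheorem*{rmk}{Remark}
\newtheorem*{exm}{Example}
\def\C{\mathbb C}\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\P{\mathbb P}
\def\E{\mathcal E}

\begin{document}

\title{Special geometries of rank two without marginal couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A scale-invariant special geometry of rank two is a weighted homogeneous Lagrangian fibration by abelian surfaces over $\C^2$. We classify those that are principally polarized, are not isotrivial, and have no coordinate of weight two. There are $21$ isogeny classes with hypergeometric monodromy, and exactly nine other geometries. We give equations for all of them. Several have monodromy that is not rigid.
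\end{abstract}

\section{Introduction}

A special geometry of rank two is a family of polarized abelian surfaces over $\C^2$, with singular fibres allowed, which is Lagrangian for a holomorphic symplectic form. It is scale-invariant if it carries a $\C^*$-action under which the symplectic form has weight one and the coordinates $u,v$ have weights $\Delta_u,\Delta_v>1$. Such families describe the Coulomb branches of four-dimensional $\mathcal N=2$ superconformal field theories, where a coordinate of weight two corresponds to a marginal coupling. In rank one the classification follows from Kodaira's list of singular fibres. In rank two it is a well-known open problem~\cite{am1}.

The general fibre is usually the Jacobian of a curve $y^2=f(x;u,v)$, and the Lagrangian condition is a differential equation for $f$. Argyres, Crescimanno, Shapere, and Wittig~\cite{acsw} solved this equation under a restriction on the shape of $f$. Argyres and Martone~\cite{am1} found the fourteen solutions that are polynomial in $u$ and $v$, and described the extension of their search to coefficients with poles as computationally unfeasible~\cite{am3}. Cecotti~\cite{cecotti} analysed the geometries whose monodromy is rigid, including the hypergeometric ones. His scheme leaves a residual class (class~VI), of which he knew no example and which he hoped would be empty or very sparse.

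In this article we solve the problem for non-isotrivial geometries without marginal couplings, with no assumption on the poles of $f$ or on the monodromy. An orbit of $\C^*$ other than the axes is called a knot, and it is singular if the monodromy around it is non-trivial.

\begin{thm}\label{main}
Consider a principally polarized scale-invariant special geometry on $\C^2$ which is not isotrivial, with $\Delta_u\neq2$ and $\Delta_v\neq2$. Then one of the following holds.
\begin{enumerate}
\item There is one singular knot, with unipotent monodromy. The geometry is isogenous to exactly one of the $21$ geometries in Table~1.
\item There is one singular knot, with non-unipotent monodromy. The geometry is isomorphic to one of two dihedral quotients, of weights $(4,6)$ and $(4,10)$.
\item There are two singular knots. The geometry is isomorphic to exactly one of seven geometries $G_1,\ldots,G_7$. Their weights are $(3,5)$, $(\frac43,\frac{10}3)$, $(4,6)$ three times, and $(4,10)$ twice.
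\end{enumerate}
All of these geometries exist.
\end{thm}

The examples are constructed in Section~3. Part one is proved in Section~4, and the remaining cases are treated in Sections~5 to~10.

The weights were already known to lie in a finite list~\cite{alm,cc}, which contains $47$ pairs when the general fibre is a Jacobian~\cite{am1}. We can now say which of them occur under our hypotheses.

\begin{cor}
The weights of the geometries in Theorem~\ref{main} are exactly the sixteen pairs
$$\textstyle(\frac87,\frac{10}7),\ (\frac65,\frac85),\ (\frac54,\frac32),\ (\frac43,\frac53),\ (\frac43,\frac{10}3),\ (\frac32,\frac52),\ (\frac53,4),\ (\frac52,3),$$
$$\textstyle(\frac52,4),\ (3,4),\ (3,5),\ (\frac{10}3,4),\ (4,5),\ (4,6),\ (4,10),\ (6,8).$$
\end{cor}

Table~1 contains, up to isogeny, the eleven solutions of~\cite{am1} without marginal couplings, and the use of hypergeometric rigidity in this setting is due to Cecotti~\cite{cecotti}. The main new points are the completeness of the list and the geometries in part three. The monodromy of $G_1$, $G_2$, $G_6$, and $G_7$ is irreducible and not rigid, so they lie in the residual class mentioned above. The last two are complex conjugate and are defined over $\Q(i)$.

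The six branch points of the curve satisfy a single first order equation, cubic in the unknown. Its poles occur where the fibre splits or the monodromy is not unipotent, and its polar parts are strongly constrained. Igusa's cusp form of weight ten bounds the number of poles, and this leaves a few cases that can be solved by hand.

We do not classify isotrivial geometries or those with a weight equal to two, and we do not list the lattices within each isogeny class of Table~1. We make no claim about which geometries come from field theories.

\section{Special geometries of rank two}

\subsection{Definitions}

Fix rational numbers $\Delta_u,\Delta_v>1$ and let $\E=\Delta_uu\partial_u+\Delta_vv\partial_v$. By an orbit we mean an orbit of $\E$ in $\C^2\backslash\{0\}$.

\begin{dfn}
A (scale-invariant, principally polarized) special geometry consists of the following data on the complement of finitely many orbits:
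\begin{enumerate}
\item an integral variation of Hodge structure $(H,E,\nabla)$ of weight one and rank four, with Hodge bundle $E$ and unimodular polarization $\langle\,,\rangle$,
\item a holomorphic section $\lambda$ of $E$ with $\nabla_{\E}\lambda=\lambda$.
\end{enumerate}
We require that $\xi\mapsto\nabla_\xi\lambda$ be an isomorphism from the tangent bundle of $\C^2\backslash\{0\}$ to $\overline E$, the extension of $E$ by locally square-integrable sections.
\end{dfn}

For a Lagrangian fibration, $\lambda$ is the contraction of the symplectic form with the generator of the action. The bundle $\overline E$ consists of the invariant differentials of the N\'eron model, and the last requirement corresponds to Matsushita's isomorphism $R^1\pi_*\mathcal O\cong\Omega^1$~\cite{matsushita}.

An isomorphism of geometries may rescale $u$, $v$, and $\lambda$, and may interchange $u$ and $v$. An isogeny is defined in the same way, using rational variations. From now on the geometry is not isotrivial and neither weight is two.

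We have $\nabla_\xi\nabla_\eta\lambda\equiv\nabla_\eta\nabla_\xi\lambda$ modulo $E$. Taking $\xi=\E$ shows that the Hodge structure is constant along orbits. The Kodaira--Spencer map in a transverse direction kills $\lambda$, so its generic rank is one. The second part of the next lemma is due to Cecotti, Del Zotto, Martone, and Moscrop~\cite{cdmm}.

\begin{lem}\label{irred}
The local system $H_\C$ is irreducible on every finite cover. Moreover $(\Delta_u,\Delta_v)=(2p/m,2q/m)$ for positive integers $p,q,m$ with $p,q$ coprime.
\end{lem}

\begin{proof}
Decompose $H_\C$ into irreducible complex variations~\cite{deligne}. Exactly one summand $W$ has a non-zero Kodaira--Spencer map, so $W$ is real. If $W\neq H_\C$ then $W$ has rank two. The Kodaira--Spencer map is then generically injective on $W\cap E$, so $\lambda$ has no component in $W$. Neither does $\nabla\lambda$, which is impossible.

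Write $\Delta_u/\Delta_v=p/q$. The loop along a general orbit is central in the fundamental group, so it acts by $\pm1$. It multiplies $\lambda$ by $\exp(\pm2\pi ip/\Delta_u)$, and hence $2p/\Delta_u\in\Z$.
\end{proof}

In particular, the general fibre is the Jacobian of a smooth curve. Except in Table~1 and Section~4 we take $p\leq q$. Our hypotheses give
$$2\leq p<q,\qquad m<2p,\qquad m\neq p,q.$$
Put
$$t=u^q/v^p,\qquad\theta=t\,d/dt,\qquad\mu=m/pq.$$
Then $\lambda=v^{p\mu/2}a(t)$, where $a$ is a multivalued function with values in $H_\C$. We call $\{u=0\}$ the first axis and $\{v=0\}$ the second. They lie over $t=0$ and $t=\infty$.

\subsection{Degenerations along an orbit}

Much of this subsection is known in other forms~\cite{alm,cc,cecotti}. Near a point of an orbit, choose coordinates $(r,w)$ with $\E=\partial_r$, so that the orbit is $w=0$. Write $\theta_w=w\nabla_w$. After extracting a root of $w$, the bundle $E$ extends to the Hodge bundle $E^{st}$ of a family of stable curves. We always measure orders of vanishing in $w$.

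\begin{lem}\label{frame}
There is an $\alpha\in\{1,\frac56,\frac34,\frac23,\frac12,\frac13,\frac14,\frac16\}$ such that $\lambda$ and $w^{-\alpha}\theta_w\lambda$ form a frame of $E^{st}$. The limit $\lambda_0$ of $\lambda$ is invariant under the local monodromy. Conversely, such a frame with $0<\alpha\leq1$ implies the condition on $\overline E$ along the orbit.
\end{lem}

\begin{proof}
Choose a frame $e_1,e_2$ of $E^{st}$ consisting of eigenvectors of the Galois group. Hodge norms grow at most logarithmically~\cite{schmid}, so $\overline E$ has a frame $w^{\alpha_j-1}e_j$ with $0<\alpha_j\leq1$. This proves the converse.

As $\lambda$ belongs to a frame of $\overline E$, its order $\gamma$ in $E^{st}$ lies in $(-1,0]$. The residue $N$ of $\nabla$ is nilpotent. If $\gamma<0$, then $\nabla_w\lambda$ has order $\gamma-1$ and does not lie in $\overline E$. Hence $\gamma=0$, and in the same way $N\lambda_0=0$. So we may take $e_1=\lambda$ and $\alpha_1=1$, and we put $\alpha=\alpha_2$. The monodromy is integral with eigenvalues $1,1,e^{\pm2\pi i\alpha}$, which gives the list.
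\end{proof}

Thus $\lambda_0$ is a non-zero differential without residues on the stable curve. There are three possibilities, and we call the orbit
\begin{itemize}
\item {\em irreducible\/} if the stable curve is irreducible; it then has at most one node, where $\lambda_0$ vanishes as a section of the dualizing sheaf,
\item {\em pure\/} if the curve has two components of arithmetic genus one and $\lambda_0$ vanishes on the second, which may be nodal,
\item {\em mixed\/} if it has two smooth elliptic components and $\lambda_0$ vanishes on neither.
\end{itemize}
If $\alpha<1$, the monodromy induces a non-trivial automorphism of the curve which fixes $\lambda_0$. In the irreducible and mixed cases this must be an involution, so that $\alpha=\frac12$.

Let $\omega_1,\omega_2$ be normalized differentials adapted to the stable curve, with period matrix $(\tau_{jk})$. Let $b$ be the order of $e^{2\pi i\tau_{22}}$, which is positive exactly when there is a non-separating node. Let $\nu$ be the order of $\tau_{12}$ if the curve is reducible, and zero otherwise. We attach two integers to the orbit:
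$$e=\mathrm{ord}\,\langle\theta_w\lambda,\theta_w^2\lambda\rangle,\qquad d=10(1-\alpha)+2\nu+b.$$
Igusa's cusp form $\chi_{10}$ vanishes doubly on products, simply on the boundary, and nowhere else~\cite{igusa}. So $d$ is the order of the function $\chi_{10}/(\nabla_u\lambda\wedge\nabla_v\lambda)^{10}$.

\begin{lem}\label{orders}
We have $e\geq2\alpha$, with equality if and only if $b>0$. Moreover $\nu=e-\alpha$ for a pure orbit, and $\nu=e-2\alpha$ for a mixed one. If $\alpha<1$ then $d\geq4$, with equality only for $\alpha=\frac56$ and $e=2$.
\end{lem}

\begin{proof}
Write $\lambda=a_1\omega_1+a_2\omega_2$ with $a_1$ a unit, and let $\delta=a_2/a_1$. The condition $\nabla\lambda\in E$ says that $\sum_ja_j\,d\tau_{jk}=0$. By Lemma~\ref{frame}, $\theta_w\delta$ has order $\alpha$. The statements about $e$ and $\nu$ now follow from
$$\langle\theta_w\lambda,\theta_w^2\lambda\rangle=\pm a_1^2(\theta_w\delta)^2\,\theta_w\tau_{22},\qquad\theta_w\tau_{12}=-\delta\,\theta_w\tau_{22}.$$
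If $\alpha<1$, then either $\alpha=\frac12$ and $d\geq5$, or the orbit is pure and $d=10-12\alpha+2e+b$.
\end{proof}

We use subscripts $u$ and $v$ for the invariants of the first and second axes. Put
$$\phi=\frac{e_u}{2q},\quad\psi=\frac{e_u-2\alpha_u}{2q},\qquad\phi'=\frac{e_v}{2p},\quad\psi'=\frac{e_v-2\alpha_v}{2p},$$
and let $Y=\langle\theta a,\theta^2a\rangle$.

\begin{lem}\label{eigen}
The monodromy of $t^{-\phi}a$ at $t=0$ is an element $g\in\mathrm{Sp}(4,\Z)$ with eigenvalues $e^{\pm2\pi i\phi},e^{\pm2\pi i\psi}$. If $e^{2\pi i\phi}$ has degree four over $\Q$, then $\alpha_u=1$ and $b_u=0$, and also $d_u=0$ if $q\geq3$. The axis can be mixed only if $q=2$ and $\alpha_u=1$. The analogous statements hold for the second axis.
\end{lem}

\begin{proof}
A loop around $t=0$ lifts to a path whose ends lie on one orbit. So it acts on $a$ by an integral symplectic matrix times a scalar. Since $Y\sim t^{2\phi}$, the scalar is $\pm e^{2\pi i\phi}$. The eigenvalues are then read off from the frame in Lemma~\ref{frame}.

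The local monodromy in $\C^2$ is $\pm g^q$ and fixes $\lambda_0$. So it is trivial if $g$ is irreducible over $\Q$. Finally, $g$ induces an automorphism of the stable curve, whose eigenvalues on differentials have ratio $e^{2\pi i\alpha_u/q}\neq1$, and $\lambda_0$ is an eigenvector. If the axis is mixed, or if the curve is reducible and $g$ is irreducible, this automorphism exchanges the components. The ratio is then $-1$.
\end{proof}

The function $Y$ has order $e-3$ at a knot, and $Y\sim t^{\mu-e_v/p}$ at infinity. The function $\chi_{10}/(\nabla_u\lambda\wedge\nabla_v\lambda)^{10}$ is a polynomial of weight $10(\Delta_u+\Delta_v-2)$. Counting the zeros of both gives
\begin{align}
k:=\sum_{\mathrm{knots}}(3-e)&=\frac{e_u}q+\frac{e_v}p-\mu,\label{count1}\\
\sum_{\mathrm{knots}}d+\frac{d_u}q+\frac{d_v}p&=\frac{10(p+q-m)}{pq}.\label{count2}
\end{align}
As $\mu<2/q$, the integer $k$ is positive. We also obtain
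\begin{equation}\label{cong}
pe_u\equiv m\pmod q,\qquad qe_v\equiv m\pmod p.
\end{equation}

\subsection{The motion of the branch points}

A family of genus two curves is a double cover of its projectivized Hodge bundle, branched along a sextic. This description was applied to compact fibrations by Markushevich~\cite{markushevich} and Sawon~\cite[Section~9]{sawon}. In the frame $a,\theta a$ it gives a unique equation $y^2=f(t,\zeta)=\sum_{j=0}^6f_j\zeta^j$ with
$$a=\frac{d\zeta}y,\qquad\theta a=-\frac\mu2\,\frac{\zeta\,d\zeta}y.$$
The differential $\nabla_\xi\lambda$ vanishes where $\zeta$ equals the slope $p\,d\log v/d\log t$ of $\xi$. So we may regard the roots of $f$ as tangent directions. The first equation below is the integrability condition of~\cite{acsw}, in logarithmic coordinates.

\begin{lem}\label{ode}
There is a polynomial $c=\sum_{j=0}^3c_j(t)\zeta^j$, with coefficients rational in $t$, such that
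\begin{equation}\label{K}
\theta f+c\,f_\zeta=(2c_\zeta+\mu\zeta)f.
\end{equation}
The roots of $f$ satisfy $\theta\zeta=c(t,\zeta)$. After multiplying $Y$ by a constant,
\begin{equation}\label{Y}
Yf_6=c_3,\qquad Yf_5=2c_2-\mu.
\end{equation}
If $c_3$ vanishes identically then $c_2=\mu$.
\end{lem}

\begin{proof}
The form $(\theta(1/y)+\mu\zeta/2y)\,d\zeta$ is exact and anti-invariant, with at most double poles at the Weierstrass points. So it is $-d(c/y)$ with $\deg c\leq3$, and $\deg c\leq2$ if $f_6=0$. This is~\eqref{K}, and evaluating at a root gives $\theta\zeta=c$. The roots determine $c$, which is therefore single-valued and of moderate growth.

Computing the cup product by residues shows that $Y$ is a constant multiple of $\sum_j\zeta_j^2c(\zeta_j)/f_\zeta(\zeta_j)$, summed over the roots. The sum is $c_3/f_6$ if $f$ has degree six, and $c_2/f_5$ if it has degree five. The other statements follow from the top coefficients of~\eqref{K}.
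\end{proof}

We will determine $c$ from its local behaviour, using the following standard fact. The branch points are the zeros of the forms $\sum_j\partial_j\vartheta(0)\omega_j$, where $\vartheta$ runs over the six odd theta functions (see~\cite{cfg}). Expanding in $\tau_{12}$ near a reducible curve, the corresponding directions are
\begin{equation}\label{clusters}
da_1/da_2=\tau_{12}\,s_j,\qquad da_2/da_1=\tau_{12}\,s_j',\qquad j=1,2,3.
\end{equation}
The limits of $s_j$ and $s_j'$ are a constant times $\vartheta_j''(0)/\vartheta_j(0)$, for the even theta functions of the two components. These three limits are distinct on a smooth component, and take two values on a nodal one.

\begin{lem}\label{axis}
Suppose the first axis is not mixed. Then $c$ is regular at $t=0$, and $A:=c(0,\cdot)$ satisfies $A(0)=0$. Put $\kappa=A'(0)$, write $f=t^{-J}(f^0+O(t))$, and let $n$ be the multiplicity of $0$ as a root of $f^0$.
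\begin{enumerate}
\item If the axis is irreducible then $\kappa=\alpha_u/q$ and $n\geq4$.
\item If it is pure then $\kappa=e_u/q$ and $n=3$. If also $b_u=0$, the other three roots of $f^0$ coincide.
\end{enumerate}
\end{lem}

\begin{proof}
In the irreducible case put $\kappa=\alpha_u/q\leq\frac12$. In the coordinate $\zeta/t^\kappa$ at least four roots have distinct finite limits, and their $\theta$-derivatives tend to zero. Interpolation at these roots gives
$$c_0=o(t^\kappa),\quad c_1=\kappa+o(1),\quad c_2=o(t^{-\kappa}),\quad c_3=o(t^{-2\kappa}).$$
Since $c$ is meromorphic in $t$, it is regular.

In the pure case use the slope $Z=d\log a_1/d\log\delta$. It differs from $\zeta$ by an affine change which tends to a dilation. By~\eqref{clusters} and Lemma~\ref{orders}, the roots are given by
$$Z/(Z+1)=\tau_{12}\delta\,s_j,\qquad1+1/Z=\tau_{12}\delta^{-1}s_j',$$
where $\tau_{12}\delta$ has order $e$ and $\tau_{12}\delta^{-1}$ has order $e-2\alpha$. Consider the cubic expressing $\theta_wZ$. The first three roots show that its value near $0$ tends to $0$, and that its first divided difference tends to $e$. The last three stay away from $0$. In the coordinate $1/Z$ they bound a value and a divided difference if $b=0$, and the values at two distinct points if $b>0$. In the limit these four data determine a binary cubic, so the cubic converges.
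\end{proof}

If the second axis is not mixed, the same lemma applies at $t=\infty$ and $\zeta=-1$. We write $B=c(\infty,\cdot)$, $B'(-1)=-\kappa'$, and $f=t^{J'-\mu}(f^\infty+O(1/t))$. The multiplicity of $-1$ in $f^\infty$ is $n'$.

The leading terms of~\eqref{K} show that every root of $f^0$ is a root of the binary cubic $A$, and likewise for $f^\infty$ and $B$. At a finite root $\zeta$ of $A$ or $B$ they give, respectively,
\begin{equation}\label{index}
\begin{split}
(\mathrm{mult}_\zeta f^0-2)\,A'(\zeta)&=\mu\zeta+J,\\
(\mathrm{mult}_\zeta f^\infty-2)\,B'(\zeta)&=\mu(\zeta+1)-J'.
\end{split}
\end{equation}
In particular $J=(n-2)\kappa$ and $J'=(n'-2)\kappa'$. By~\eqref{Y}, $J\equiv e_u/q$ and $J'\equiv e_v/p$ modulo $\Z$. We put $K=J+J'-\mu$.

\begin{rmk}
Suppose~\eqref{K} has two independent solutions with the same $c$ and $J$. Then some combination has leading exponent $-J+\ell$, for a positive integer $\ell$. By~\eqref{index} this changes the multiplicity at each simple root of $A$ by $-\ell/A'(\zeta)$. At infinity the change is $\ell/B'(\zeta)$. If the results cannot all be non-negative integers, then $c$ determines $f$ up to a scalar, and hence determines the geometry. We call this the {\em multiplicity test\/}.
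\end{rmk}

A knot is {\em ordinary\/} if it is irreducible with $\alpha=1$, and {\em special\/} otherwise. A special knot is {\em simple\/} if it is mixed with $\alpha=\nu=1$, or pure with $e=2$.

\begin{lem}\label{knot}
Consider the knot $t=t_0$.
\begin{enumerate}
\item If it is ordinary, then $f$ and $c$ are regular there and $f(t_0,\cdot)\neq0$. If moreover $b=1$, then $c_3(t_0)\neq0$.
\item If it is special and not mixed, then $c$ has at most a simple pole and $c_3(t_0)=0$.
\item If it is mixed with $\alpha=1$, then three holomorphic roots pass through each of two finite points $\zeta_\pm$, with differences of order $\nu$. The pole of $f$ has order $\nu$, and
$$c=\frac{t_0R(\zeta)}{t-t_0}+c^{reg},\qquad R(\zeta_\pm)=0,\quad R'(\zeta_\pm)=\nu.$$
\item If it is pure with $e=2$, the same expansion holds with $R=\zeta-\zeta_+$. We put $\zeta_-=\infty$.
\item If it is simple, then $(t-t_0)f$ has triple points at $(t_0,\zeta_\pm)$, and the binary cubic $c^{reg}(t_0,\cdot)$ vanishes at $\zeta_\pm$.
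\end{enumerate}
\end{lem}

\begin{proof}
For part one, interpolate at four distinct finite roots. If $b=1$, two roots have $1/\zeta$ of order $\frac12$. Then $f_6$ has a simple zero and $Y$ has a simple pole, so~\eqref{Y} applies.

For parts two and four take $w=\log(t/t_0)$, and apply the proof of Lemma~\ref{axis} to $z=w\zeta$. It gives $\theta_wz=\tilde c(w,z)$, with $\tilde c$ holomorphic and $\tilde c(0,z)=\kappa z+O(z^2)$. Here $\kappa$ is $\frac12$ or $e$. The claims follow from
$$\theta\zeta=(\tilde c(w,w\zeta)-w\zeta)/w^2.$$
In the pure case the monodromy is trivial on the first component, so its three roots are holomorphic in $w$. Their differences in $\zeta$ have order $e-1$. The other three have $1/\zeta=O(w)$.

Part three follows from~\eqref{clusters}, by interpolating values and divided differences at the two clusters. The order of the pole of $f$, here and in part four, is fixed by the condition that $d\zeta/y$ have a finite non-zero limit on the first component. This gives the triple points in part five. Finally, substituting a holomorphic root through $\zeta_\pm$ into $\theta\zeta=c$ gives $c^{reg}(t_0,\zeta_\pm)=0$, because $R'(\zeta_\pm)=1$. At $\zeta_-=\infty$ the assertion is part two.
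\end{proof}

\section{The examples}

The formulas are shorter in the coordinate $x=x_0\zeta/(\zeta+1)$, where $x_0$ is a constant. Apart from the dihedral quotients, each example has the form
\begin{equation}\label{curve}
y^2=v^{-p\mu}\tilde f,\qquad\tilde f=t^{-J}\frac{F(t,x)}{h(t)},\qquad\lambda=\frac{(x-x_0)\,dx}y.
\end{equation}
Equation~\eqref{K} becomes
\begin{equation}\label{Kx}
(x-x_0)\,\theta\tilde f+C\tilde f_x=(2C_x-\mu x)\tilde f,
\end{equation}
where $C$ has degree at most three in $x$.

\begin{exm}
The hypergeometric examples are listed in Table~1. Here $h=1$, $J=2\phi$, $\mu=2\phi+2\phi'-1$, and $C=x(x-1)/M$. Each value of $\Delta_v$ gives one geometry.
\end{exm}

\begin{table}[ht]
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{cc|l|cc|c|l}
(\psi,\phi)&(\psi',\phi')&F&x_0&M&\Delta_u&\Delta_v\\\hline
(\frac1{10},\frac3{10})&(\frac18,\frac38)&x^5+t(x-1)&\frac54&4&\frac87&\frac{10}7\\
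(\frac1{10},\frac3{10})&(\frac16,\frac13)&x^5(x-1)+t&\frac56&6&\frac32&\frac52,\frac54\\
(\frac1{10},\frac3{10})&(0,\frac13)&x^5+t(x-1)^2&\frac53&3&\frac32&\frac52\\
(\frac1{10},\frac3{10})&(\frac16,\frac14)&x^5+t(x-1)^3&\frac52&2&4&10,5,\frac{10}3,\frac52,\frac53\\
(\frac1{10},\frac3{10})&(0,\frac14)&(x-1)(x^5+t(x-1))&\frac54&4&4&10,5\\
(\frac15,\frac25)&(0,\frac14)&x(x^5+t(x-1))&\frac54&4&\frac43&\frac{10}3,\frac53\\
(\frac15,\frac25)&(0,\frac16)&x(x^5+t(x-1)^2)&\frac53&3&3&5,\frac52\\
(\frac18,\frac38)&(0,\frac13)&x(x^4+t(x-1))&\frac43&3&\frac65&\frac85\\
(\frac18,\frac38)&(0,\frac16)&x(x-1)(x^4+t(x-1))&\frac43&3&6&8\\
(0,\frac13)&(0,\frac14)&x(x-1)(x^3(x-1)+t)&\frac34&4&4&6,3\\
(\frac16,\frac13)&(0,\frac14)&x^6+t(x-1)^2&\frac32&4&4&6,3
\end{array}$$
\caption{The $21$ hypergeometric geometries.}
\end{table}

\begin{exm}
The following seven geometries have two singular knots, given by $D(t)=0$.

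\medskip\noindent
$G_1$: weights $(3,5)$, $J=\frac45$, $x_0=\frac53$, $h=t-1$, $Q=x^2-3x+3$,
\begin{gather*}
F=27h^3+54(x-1)Qh^2-9(x^2-2x+5)Q^2h-8Q^3,\\
C=Q(3t+x)/9h,\qquad D=2187t^2-5508t+3125.
\end{gather*}
$G_2$: weights $(\frac43,\frac{10}3)$, $J=\frac45$, $x_0=\frac5{12}$, $h=t-1$, $Q=x(x-1)$,
\begin{gather*}
F=xh^3-(4x+1)Qh^2+3(x+1)Q^2h-Q^3,\\
C=Q(6t+2x-1)/12h,\qquad D=6912t^2-9792t+3125.
\end{gather*}
$G_3$: weights $(4,6)$, $J=\frac23$, $x_0=\frac38$, $h=t-1$, $Q=x(x-1)$,
\begin{gather*}
F=xh^3-(6x+1)Qh^2+(8x+5)Q^2h-4Q^3,\\
C=Q(4t+2x-1)/8h,\qquad D=(16t-1)(32t-27).
\end{gather*}
$G_4$: weights $(4,6)$, $J=\frac23$, $x_0=\frac34$, $h=1$,
$$F=(x-1)(x^3(x-1)+t^2),\qquad C=x(x-1)/2,\qquad D=256t^2-27.$$
$G_5$: weights $(4,6)$, $J=\frac23$, $x_0=\frac94$, $h=t-1$, $Q=(x-3)^2-3t$,
\begin{gather*}
F=Q\big((9-8t)Q^2-18(4x-3)Qh-243h^2\big),\qquad D=256t^2-243,\\
8C=6t-x(x-3)(x-4)+t(x+1)(x^2-6x+6)/h.
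\end{gather*}
$G_6$: weights $(4,10)$, $J=\frac35$, $x_0=\frac{4-3i}8$, $\eta=x-1$,
\begin{align*}
h={}&1-(9+12i)t-(4-5i)t^2,\\
F={}&h^2\eta+h\big(5-(43+11i)t\big)\eta^2\\
&+\big(10-(120+200i)t+(681+432i)t^2+(58-164i)t^3\big)\eta^3\\
&+\big(10-(207+414i)t+(524-52i)t^2\big)\eta^4\\
&+\big(5-(306+312i)t+(142-116i)t^2\big)\eta^5\\
&+\big(1-(138+53i)t\big)\eta^6,\\
-(32+24i)hC={}&\big(1+12i-(90-180i)t+(232+79i)t^2\big)\eta\\
&+\big(7+24i+(42+294i)t+(124-32i)t^2\big)\eta^2\\
&+\big(6+12i+(72+74i)t\big)\eta^3,\\
D={}&2048t^2-64(21-50i)t+29-278i.
\end{align*}
$G_7$: the complex conjugate of $G_6$.
\end{exm}

\begin{prp}
These formulas define non-isotrivial special geometries. Those in Table~1 have one singular knot, and $G_1,\ldots,G_7$ have two. The latter seven are pairwise non-isomorphic.
\end{prp}

\begin{proof}
The powers of $u$ and $v$ in~\eqref{curve} are integers, and~\eqref{Kx} is checked by substitution. So $\nabla\lambda$ is an isomorphism onto $E$ over general orbits. It remains to find the frames of Lemma~\ref{frame}.

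Consider a knot with $h(t_0)\neq0$. The roots satisfy $(x-x_0)\theta x=C$ with $C$ regular, so they can collide only at $x_0$. If $C(t_0,x_0)\neq0$, just one integral curve passes through this point, and it accounts for two roots. Otherwise each colliding root is $x_0+O(t-t_0)$. As $F(t,x_0)$ has no triple zero in any example, at most two roots collide. The limit curve therefore has at most one node, and $\alpha=1$. A node occurs where $F$ and $F_x$ both vanish at $x_0$. This happens once in each row of Table~1, and at the zeros of $D$ in the other examples. In particular the families are not isotrivial.

Over a zero of $h$, the curve $F=0$ has two ordinary triple points. The stable curve has two elliptic components, and $dx/y$, $x\,dx/y$ form a frame. So the knot is mixed and not singular. The same description applies to the second axis of $G_5$, in the coordinates $t^{-1/2}$ and $xt^{-1/2}$.

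On the other axes we use the Newton polygon of $F$. At $t=0$ there are $n\geq3$ roots for which $x/t^\kappa$ has distinct finite limits, and $J=(n-2)\kappa$. Rescaling $x$ shows that $\lambda$ and $t^{-\gamma}\theta\lambda$ form a frame of $E^{st}$, where $\gamma=\kappa$ if $n\geq4$ and $\gamma=(\kappa-\tilde\kappa)/2$ if $n=3$. Here $t^{\tilde\kappa}$ is the size of the cluster of the other three roots, with $\tilde\kappa=0$ if they do not all collide. In every case $0<q\gamma\leq1$, and in Table~1 we get $\gamma=\phi-\psi$. The calculation at $t=\infty$ is the same, with $1/x$ in place of $x$.

The weights and the ratio of the roots of $D$, up to inversion, distinguish the $G_j$ except for $G_4$ and $G_5$. Of these only $G_5$ has a mixed knot.
\end{proof}

\begin{exm}
Let $P=x^5-1$ if $q=5$, and $P=x(x^3-1)$ if $q=3$. The curves
$$y^2=(u_1x-u_2)P(x),\qquad\lambda=(u_1x-u_2)\,dx/y$$
have at most one node, and form a geometry of weights $(2,2)$ which appears in~\cite{am1}. The transformations
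$$(u_1,u_2,x)\mapsto(\epsilon u_1,\epsilon^{-1}u_2,\epsilon^{-2}x),\qquad(u_1,u_2,x)\mapsto(u_2,u_1,1/x),$$
with $\epsilon^q=1$, preserve $\lambda^2$. So they lift uniquely to a dihedral action preserving $\lambda$. The quotient has coordinates $u=u_1u_2$ and $v=u_1^q+u_2^q$. Away from the origin the quotient map is branched only over the knot $v^2=4u^q$, where Lemma~\ref{frame} applies with $\alpha=\frac12$. We obtain geometries of weights $(4,6)$ and $(4,10)$, in which this is the only singular knot.
\end{exm}

\begin{rmk}
For $G_1$, $G_2$, $G_6$, and $G_7$ the local system on the $t$-line has four singular points. The centralizers of the local monodromies in $\mathrm{GL}(4)$ have dimensions $4$, $8$, $10$, and $10$. Their sum is $32$, whereas rigidity requires $34$~\cite{katz}.
\end{rmk}

\section{One singular knot, with unipotent monodromy}

\begin{prp}\label{hyper}
If there is exactly one singular knot and it has $\alpha=1$, then the geometry is isogenous to exactly one entry of Table~1.
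\end{prp}

\begin{proof}
This knot has $e=2$ and all others have $e\geq3$. Hence $k=1$ and $\mu=2\phi+2\phi'-1$.

We claim that $\alpha_u\Delta_u>1$. After extracting roots of $u$ and $v$, the sections $u^{1-\alpha_u}\nabla_u\lambda$ and $v^{1-\alpha_v}\nabla_v\lambda$ form a frame of $E^{st}$ outside the origin. The first vector of the dual frame has weight $\alpha_u\Delta_u-1$. The logarithm of its Hodge norm is plurisubharmonic, and extends across the origin. So the weight is non-negative. If it were zero, the norm would be constant by the maximum principle. The curvature formula for Hodge bundles would then make the vector flat, contrary to Lemma~\ref{irred}. In the same way $\alpha_v\Delta_v>1$.

Together with $\mu>0$, these inequalities say that
\begin{equation}\label{interlace}
0\leq\psi<\tfrac12-\phi'<\phi<\tfrac12-\psi'\leq\tfrac12.
\end{equation}
We also have $2\phi q\in\Z$ and $(\phi-\psi)q\leq1$. By Lemma~\ref{eigen} the possibilities for $(\psi,\phi)$ and $q\geq2$ are as follows.
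$$\renewcommand{\arraystretch}{1.3}\begin{array}{c|l||c|l||c|l}
(0,\frac16)&3,6&(\frac16,\frac14)&2,4,6,8,10,12&(\frac1{10},\frac3{10})&5\\
(0,\frac14)&2,4&(\frac16,\frac13)&3,6&(\frac15,\frac25)&5\\
(0,\frac13)&3&(\frac14,\frac13)&3,6,9,12&(\frac18,\frac38)&4
\end{array}$$
The same list applies to $(\psi',\phi')$ and $p$. Imposing~\eqref{interlace} and $\gcd(p,q)=1$ leaves the entries of Table~1, up to interchanging the axes. The weights are $2/\mu q$ and $2/\mu p$.

These data are isogeny invariants, and it remains to see that they determine the isogeny class. The monodromy of $t^{-\phi}a$ is a transvection at the knot. Its eigenvalues are $e^{\pm2\pi i\phi},e^{\pm2\pi i\psi}$ at $0$, and $-e^{\pm2\pi i\phi'},-e^{\pm2\pi i\psi'}$ at $\infty$. By~\eqref{interlace} these two sets are disjoint. Levelt's theorem~\cite[Theorem~3.5]{bh} states that such a representation is determined by the eigenvalues. So $H_\C$ is determined.

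Being irreducible, $H_\C$ has at most one rational structure up to a scalar, and at most one polarizable Hodge filtration of our type~\cite{deligne}. Finally, $\lambda$ has weight one, spans the kernel of the Kodaira--Spencer map, and vanishes nowhere in $\overline E$. So it is unique up to a scalar.
\end{proof}

For the rest of the article we assume that we are not in the situation of Proposition~\ref{hyper}. Thus some knot has $\alpha<1$, or there are at least two singular knots. Since $q\geq3$, the first axis is never mixed.

\section{No special knots}

\begin{prp}\label{flat}
If no knot is special and the second axis is not mixed, then the geometry is $G_4$.
\end{prp}

\begin{proof}
The polynomial $c$ has no poles on $\P^1$, so it is independent of $t$. If $c_3=0$ then $c=\mu\zeta(\zeta+1)$, so $q\kappa=m/p$ and $p\kappa'=m/q$. By Lemma~\ref{axis} each of these is $\frac12$ or an integer. They are distinct, less than two, and different from one, which is impossible. So $c$ has three simple roots $0$, $-1$, and $\zeta_3$.

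Now $t^Jf$ is a polynomial of degree $K$ in $t$. By~\eqref{Y} every singular knot is a zero of $f_6$, so $K\geq2$. Each term in the expansion of $f$ in powers of $t$ satisfies~\eqref{K} separately. By~\eqref{index} its multiplicities depend linearly on the exponent. As $f$ is square-free, we get
$$K/\kappa\in\{n-1,n\},\qquad K/\kappa'\in\{n'-1,n'\}.$$
If the first axis is irreducible, then $Kq/\alpha_u\leq6$ forces $q=3$, $p=2$, and $J=\frac43$. Then~\eqref{cong} gives $m=2$, which is excluded. So this axis is pure, and $J=e_u/q$ is $K/2$ or $K/3$.

The second axis cannot also be pure, since $\mu=J+J'-K>0$. Hence $Kp/\alpha_v\leq6$. So $\alpha_v=1$, and $\mu$ is $J-1/p$ or $J-2/p$. If $J=1$ then $m/q=p\mu$ is an integer, which is excluded. As the denominator of $J$ is prime to $p$, this leaves
$$\textstyle J=\frac23,\qquad K=p=2,\qquad\mu=\frac16,\qquad n'=5.$$
The multiplicities of $f^0$ at $0,-1,\zeta_3$ are then $3,1,2$. So $\zeta_3=-4$ by~\eqref{index}. Lemma~\ref{axis} gives $b_u>0$, whence $e_u\leq2$ and $q=3$. The middle term of $f$ would have multiplicity $\frac32$ at $0$, so it vanishes. The other two terms are determined up to constants, which are absorbed by rescaling $t$ and $\lambda$. So there is just one geometry, and it is $G_4$.
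\end{proof}

Suppose now that the second axis is mixed, with or without special knots. Then $p=2$, and $\nu=e_v-2$ is odd by~\eqref{cong}. Put
$$\sigma=t^{-1/2},\qquad\xi=\zeta+1,\qquad z=\xi/\sigma.$$
Parts three and five of Lemma~\ref{knot} apply at $\sigma=0$ to the equation $dz/d\sigma=-(\xi+2c)/\sigma^2$. By symmetry the clusters lie at two points $\pm z_0$, so the polar part is $\nu(z^3/z_0^2-z)/2\sigma$. Therefore
\begin{equation}\label{mixed}
c=\rho\,t\,\xi^3+B(\xi)+O(1/t),\qquad\rho=-\frac{\nu}{4z_0^2},\quad B(0)=0,\quad B'(0)=\frac{\nu-2}4.
\end{equation}
We will use the fact that an odd cubic with derivative $s$ at zero has derivative $-2s$ at its other roots.

\begin{lem}\label{nu1}
If the second axis is mixed with $\nu=1$, then there is a special knot.
\end{lem}

\begin{proof}
Otherwise $c=\rho t\xi^3+B$ and $A=B$. The regular part of $dz/d\sigma$ vanishes at $z_0$, so $B$ has no quadratic term. Hence $\kappa=\frac12$. This contradicts Lemma~\ref{axis}, as $q\geq3$ is odd.
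\end{proof}

\section{Numerical restrictions}

We may now assume that there is a special knot, or that the second axis is mixed with $\nu\geq3$. If there is a special knot then $\sum_{\mathrm{knots}}d\geq4$. Indeed, either some knot has $\alpha<1$, or two knots have $b\geq1$ and some knot has $\nu\geq1$. So in all cases
$$T:=\sum_{\mathrm{knots}}d+\frac{d_v}p=\frac{10(p+q-m)}{pq}-\frac{d_u}q\geq4.$$

\begin{lem}\label{five}
We have $k\geq2$ and $T\leq6$, and the first axis is as follows.
$$\renewcommand{\arraystretch}{1.3}\begin{array}{c|c|c|c|l}
\mathrm{weights}&(p,q,m)&T&J&(\kappa,n)\\\hline
(3,5)&(3,5,2)&4&\frac45&(\frac15,6)\\
(6,8)&(3,4,1)&5&\frac34&(\frac14,5)\\
(\frac43,\frac{10}3)&(2,5,3)&4&\frac45&(\frac15,6)\\
(4,10)&(2,5,1)&6&\frac35&(\frac15,5)\\
(4,6)&(2,3,1)&\frac{20-d_u}3&\frac23&(\frac13,4),\ (\frac16,6),\ (\frac23,3)
\end{array}$$
If $p=3$ then $(\kappa',n')=(\frac13,6)$. If $p=2$, the second axis has $\alpha_v=1$ and $b_v=0$. It is mixed, or irreducible with $(\kappa',n')=(\frac12,5)$, or pure with $(\kappa',n')=(\frac32,3)$ and $T=6$. Unless it is mixed, $K=2$.

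If $T=6$, then $(q,n)$ is $(5,5)$ or $(3,4)$. The $n$ roots tending to $0$ have distinct finite limits of $\zeta/t^{1/q}$, and the other roots of $f^0$ are simple.
\end{lem}

\begin{proof}
Suppose $p\geq3$. Then $T\geq4$ leaves $(3,q,1)$ with $q\in\{4,5,7,8,10\}$, together with $(3,4,2)$, $(3,5,2)$, and $(4,5,1)$. We apply~\eqref{cong} and Lemma~\ref{eigen}.
\begin{itemize}
\item For $q=7,8,10$ the degree of $e^{2\pi i\phi}$ exceeds four.
\item For $(3,5,1)$ it is four, but $e^{2\pi i\psi}=\pm1$.
\item For $(4,5,1)$ the eigenvalue $e^{2\pi i\phi'}$ has degree four and is repeated.
\item For $(3,4,2)$, equation~\eqref{count2} forces $d_u>0$, and then $T<4$.
\end{itemize}
In the two remaining cases $d_u=0$, $d_v\in\{0,3\}$, and $e_v\equiv1$ modulo $3$. If $d_v=3$ then $\alpha_v=1$, $b_v>0$, and $e_v=2$, a contradiction. So $d_v=0$ and $e_v\geq4$.

Suppose $p=2$, so that $m$ is $1$ or $3$. Lemma~\ref{eigen} shows that $q/\gcd(m,q)$ is $3$ or $5$. If $q=15$, the eigenvalues are tenth roots of unity while $\phi-\psi=\frac1{15}$, which is impossible. If $q=9$ they are twelfth roots of unity, so $\alpha_u=\frac34$. Then $e_u\geq6$, $d_u\geq13$, and $T\leq3$. This leaves the last three rows. For $q=5$ we have $d_u=0$, and for $q=3$ equation~\eqref{count2} gives $d_u\equiv2$ modulo $3$. So $T\leq6$.

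If $p=2$ and the second axis is not mixed, there is a special knot, so $d_v\leq4$. Since $e_v$ is odd, Lemma~\ref{orders} gives $\alpha_v=1$ and $b_v=0$. In the pure case it also gives $e_v=3$ and $T=6$. For every type of second axis, $e_v\geq3$. Now~\eqref{count1} gives $k\geq2$ in all five rows.

Suppose the weights are $(4,6)$ and the first axis is pure with $e_u\geq5$. Then $k\geq3$, $d_u\geq8$, and $T\leq4$. But the local estimates following this proof give $T\geq k+2$. So $e_u=2$ in the pure case. All the listed values of $(\kappa,n)$ and $(\kappa',n')$ now follow from Lemma~\ref{axis} and the congruences for $J$ and $J'$.

Finally, if $T=6$ and $q=3$ then $d_u=2$. The axis is irreducible with $\alpha_u=1$ and $b_u=2$. The two roots approaching the node then differ to first order in the coordinate $t^{1/3}/\zeta$. So they have distinct limits in $\zeta$.
\end{proof}

Call $d+e-3$ the {\em excess\/} of a knot. Lemma~\ref{orders} gives the following values.
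\begin{itemize}
\item An ordinary knot has excess $e-3\geq0$ if $b=0$, and $b-1$ if $b>0$.
\item An irreducible knot with $\alpha=\frac12$ has excess at least four.
\item A pure knot has excess $7-12\alpha+3e+b$. This is at least two, and at least four unless $e=2$.
\item A mixed knot has excess two if it is simple, and at least five otherwise.
\end{itemize}
Subtracting~\eqref{count1} from the definition of $T$ gives
\begin{equation}\label{excess}
\sum_{\mathrm{knots}}(d+e-3)+\frac{d_v}p=T-k.
\end{equation}
In particular $T\geq k+2$, as used above.

By Lemma~\ref{five} the right side of~\eqref{excess} is at most four. Suppose that $c_3$ is not identically zero. If some special knot is not mixed, then $c_3$ has a zero there. So it also has a pole, which must lie on a mixed orbit. It follows that there is always a mixed orbit, and that every special knot is simple. We are left with four cases:
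\begin{enumerate}
\item $c_3$ vanishes identically,
\item there is one special knot, which is mixed, and the second axis is not mixed,
\item the second axis is mixed, with $\nu=1$ and one special knot, or with $\nu=3$ and none,
\item there are two special knots, at least one of them mixed.
\end{enumerate}
We treat them in the next four sections.

\section{$c_3$ identically zero}

\begin{prp}
If $c_3=0$, the geometry is one of the two dihedral quotients.
\end{prp}

\begin{proof}
The five finite roots of $f$ satisfy a Riccati equation, so their cross-ratios are constant. Hence no stable curve is reducible. There is therefore an irreducible knot with $\alpha=\frac12$, say $t=1$. By~\eqref{excess} we have $T=6$, $k=2$, and $d_v=0$, and all other knots have excess zero. They are not singular, by part one of Lemma~\ref{knot}. So the special knot has $e=1$, and $Y$ is a constant times $t^J(t-1)^{-2}$.

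Since $c_2=\mu$, we have
$$c=\frac{tB-A}{t-1},\qquad A=\mu\zeta^2+\frac\zeta q,\qquad B=\mu(\zeta+1)^2-\frac{\zeta+1}2.$$
Moreover $f_5=\mu/Y$. For $j\leq5$, the coefficient of $\zeta^j$ in~\eqref{K} expresses $(6-j)\mu f_{j-1}$ in terms of $f_j$ and $f_{j+1}$. So there is at most one geometry for each of $q=3$ and $q=5$. The dihedral quotients have a special knot which is not simple, so they belong to this case.
\end{proof}

\section{One mixed knot}

\begin{prp}
If there is one special knot, which is mixed, and the second axis is not mixed, then the geometry is $G_1$, $G_2$, or $G_3$.
\end{prp}

\begin{proof}
Put the knot at $t=1$. By Lemma~\ref{knot} we have $c=B+R/(t-1)$ and $A=B-R$, and both $A$ and $B$ vanish at $\zeta_\pm$. Let $\kappa_\pm=A'(\zeta_\pm)$, so that $B'(\zeta_\pm)=\kappa_\pm+1$. Let $n_\pm$ and $n_\pm'$ be the multiplicities of $\zeta_\pm$ in $f^0$ and $f^\infty$. Since $K=2$, equations~\eqref{index} give
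\begin{equation}\label{one1}
(n_\pm-n_\pm')\,\kappa_\pm=n_\pm'.
\end{equation}
If one of $\zeta_\pm$ were $-1$, then $n'/(1+\kappa')$ would be an integer. But it is $\frac92$, $\frac{10}3$, or $\frac65$. So $B$ has three distinct roots, and the residue theorem for $d\zeta/B$ gives
\begin{equation}\label{one2}
\frac1{\kappa_++1}+\frac1{\kappa_-+1}=\frac1{\kappa'}.
\end{equation}
For $\kappa'=\frac13,\frac12,\frac32$, the unordered pair $n_\pm'$ is $(0,0)$, $(0,1)$, $(0,3)$ respectively.

Suppose first that $\zeta_\pm\neq0$. Then also $1/\kappa_++1/\kappa_-=-1/\kappa$.
\begin{itemize}
\item If $\kappa'=\frac12$, then~\eqref{one2} gives $\kappa=\frac12$, which is not allowed.
\item If $\kappa'=\frac32$, then $T=6$. Take $n_-'=3$. By~\eqref{one1} we have $n_+=0$ and $\kappa_-=3/(3-n)$. For $n=5$ and $n=4$ we find $\kappa=\frac{15}{34}$ and $\kappa=\frac3{22}$, which are not allowed.
\item If $\kappa'=\frac13$, then $n_\pm=0$ and $n=6$. The weights are $(3,5)$, and $\kappa_\pm=(-5\pm\sqrt{-3})/14$.
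\end{itemize}

Suppose next that $\zeta_+=0$. Then $n_+'=n\kappa/(1+\kappa)$ is positive, so $p=2$. It is an integer only for $(\kappa,n)=(\frac15,6)$ and $(\frac13,4)$. In both cases $n_+'=1$ and $\kappa'=\frac12$. The weights are $(\frac43,\frac{10}3)$ and $(4,6)$, and~\eqref{one2} gives $\kappa_-=-\frac17$ and $\kappa_-=-\frac15$.

In each of the three surviving cases, the numbers $\kappa_\pm$ determine $c$ up to an affine change of $\zeta$. This change is fixed by the positions $0$ and $-1$ of the distinguished roots of $A$ and $B$. We apply the multiplicity test at infinity. The root $-1$ gives $\ell\leq2$. As $B'(\zeta_+)$ is non-real, $\frac65$, or $\frac43$, the number $\ell/B'(\zeta_+)$ is not an integer. So each case contains at most one geometry, and these are $G_1$, $G_2$, and $G_3$.
\end{proof}

\section{A mixed axis}

In the last two cases $p=2$ and $J-\mu=\frac12$, and the second axis is mixed or irreducible. We will view the branch locus as a plane curve. As before let $\sigma=t^{-1/2}$ and $\xi=\zeta+1$, and put $W=\sigma/\xi$. Define
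$$h(\sigma)=\sigma^{\nu_v}\prod_j(\sigma^2-1/t_j),\qquad G(\sigma,W)=h(\sigma)\,\sigma^{-2}\,t^\mu\,W^6f,$$
where the $t_j$ are the special knots.

By Lemmas~\ref{frame} and~\ref{knot}, $G$ is a square-free polynomial with no factor depending only on $\sigma$. Its degree in $W$ is at most six. Letting $\sigma\to\infty$ with $\xi$ fixed shows that its total degree is $5+\deg h$, and that its branches over $\sigma=\infty$ correspond to the roots of $f^0$. The curve $G=0$ is invariant under $(\sigma,W)\mapsto(-\sigma,-W)$. It has two triple points over each simple zero of $h$, where we allow $W=\infty$.

\begin{lem}
The second axis is not mixed with $\nu=3$.
\end{lem}

\begin{proof}
If it were, then $e_v=5$ and $k\geq3$, so $T=6$. By~\eqref{mixed}, $c=\rho t\xi^3+A$ with $A=\frac14\xi+A_2\xi^2+A_3\xi^3$. Here $A_2\neq0$, for otherwise $\kappa=-\frac12$. The roots satisfy
$$\sigma W\frac{dW}{d\sigma}=\frac32W^2+2\rho+2A_2\sigma W+2A_3\sigma^2.$$
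Substitute a root $W=W_0+W_1\sigma+W_2\sigma^2+\cdots$, where $W_0=1/z_0\neq0$. The coefficient of $\sigma^3$ gives $W_2=0$.

So three roots agree with the line $W=W_0+W_1\sigma$ modulo $\sigma^3$. As $G$ has degree eight, this line is a component, and so is the parallel line $W=-W_0+W_1\sigma$. These give two roots which approach each other like $t^{1/2}$ as $t\to0$. This contradicts the last part of Lemma~\ref{five}.
\end{proof}

\begin{prp}
If the second axis is mixed, then the geometry is $G_5$.
\end{prp}

\begin{proof}
We have $\nu=1$ and one special knot, say $t=1$. So $T\geq5$, the polynomial $G$ has degree eight, and
$$c=\rho t\xi^3+B+R/(t-1).$$
Neither of $\zeta_\pm$ is $-1$. Otherwise the coefficients of $W^6$ and $W^5$ in $G$, which have degrees at most two and three, would have triple and double zeros at $\sigma=\pm1$. Both would vanish, and $f$ would have a repeated root.

So the points $\zeta_\pm$ are the roots of a binary quadratic $Q=L^2-\gamma\xi^2$, with $L=1-\beta\xi$ and $\gamma\neq0$. Lemma~\ref{knot} and~\eqref{mixed} give
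$$R=-\frac{(\beta L+\gamma\xi)Q}{2\gamma},\qquad\rho\xi^3+B=-\frac{\xi Q}4.$$
The regular part of $dz/d\sigma$ at $\sigma=0$ is $-\beta z^2+\beta/\gamma$, and it must vanish at $z_0$. If $\beta=0$, then $A=B-R$ is odd with derivative $\frac14$ at $\xi=0$, and $\kappa=-\frac12$. This is impossible. Hence $z_0^2=1/\gamma$, $\rho=-\gamma/4$, and
$$4\gamma A=L\,(2\beta L^2+\gamma\xi L-2\beta\gamma\xi^2).$$

Each of the lines $W=\beta\sigma\pm\sqrt\gamma$ passes through three triple points, so both are components of $G=0$. Thus $\xi=1/\beta$ is a multiple root of $f^0$. The derivative of $A$ there is $\frac12\neq\kappa$, so this root is not $\zeta=0$. It follows that $n\leq4$ and that the weights are $(4,6)$. By~\eqref{index}, multiplicity three would give $\xi=0$. So the multiplicity is two, and $\beta=-\frac13$. The vanishing of $A$ at $\xi=1$ now gives $\gamma=\frac{16}{27}$ and $\kappa=\frac23$.

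This determines $c$. In the multiplicity test at $t=0$, the numbers $3-\frac32\ell$ and $2-2\ell$ cannot both be non-negative integers. So there is at most one geometry, and it is $G_5$.
\end{proof}

\section{Two special knots}

Let the special knots be $t_1$ and $t_2$. By~\eqref{excess} we have $T=6$, $k=2$, and $d_v=0$, and all other knots have excess zero. Thus $\mu$ is $\frac1{10}$ or $\frac16$, and $\kappa=2\mu$.

\begin{lem}
There is a constant $\zeta_+\neq0,-1,\infty$ which is a root of $f$ for all $t$, and a simple root of $f^0$. The triple points over $t_1$ and $t_2$ have exactly this one value of $\zeta$ in common.
\end{lem}

\begin{proof}
The polynomial $G$ has degree nine. Blow up the base point of the pencil of lines $\sigma=\mathrm{const}$, and then the eight triple points. We get a rational surface $\Sigma$ with $K_\Sigma^2=0$. The branch locus becomes a reduced curve $\Gamma\in|-3K_\Sigma|$.

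Suppose $\Gamma$ is nef. Then each component $C$ has $K_\Sigma\cdot C=0$ and $C^2\leq0$. So it has arithmetic genus at most one, and if the genus is one it meets no other component. But by Lemma~\ref{five} there is a branch $\zeta^q\sim\sigma^{-2}$ over $\sigma=\infty$. For $q=5$ its delta invariant is two. For $q=3$ it is a cusp, and another branch passes through the same point. Both are impossible.

So some component has $K_\Sigma\cdot C>0$. For such a component,
$$-3K_\Sigma\cdot C=\Gamma\cdot C\geq C^2=2p_a(C)-2-K_\Sigma\cdot C.$$
Hence $C$ is a smooth rational curve with $C^2=-3$, disjoint from the rest of $\Gamma$. In particular no curve on $\Sigma$ has $K_\Sigma\cdot C>1$.

The curve $C$ avoids the singular point just described, so its degree over the $\sigma$-line is at most $6-n\leq2$. On each of the four special fibres, its multiplicities at the two blown-up points add up to this degree. Degree two would therefore make $C^2$ even. So $C$ is a section through four of the points, and it comes from a line in the plane. This line meets $\sigma=\infty$ at a simple root of $f^0$, so it is invariant under the involution. It therefore passes through the origin, and has the form $\zeta=\zeta_+$ with $\zeta_+\neq0,-1$. Also $\zeta_+\neq\infty$, because one knot is mixed.

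Suppose the other triple points shared a value $\zeta_-$. If $\zeta_-\neq-1$, the line $\zeta=\zeta_-$ would be a second component, contradicting $n'=5$. If $\zeta_-=-1$, the first exceptional curve would become a $(-5)$-curve on $\Sigma$, which we have excluded.
\end{proof}

\begin{prp}
If there are two special knots, then the geometry is $G_6$ or $G_7$.
\end{prp}

\begin{proof}
Use the coordinate $z=\mu(\zeta-\zeta_+)$, and write the equation of the roots as $\theta z=c(t,z)$. The term $\mu\zeta$ in~\eqref{K} becomes $z$ plus a constant. Let the second triple point over $t_j$ be at $z=1/g_j$. Then $g_1\neq g_2$, and $g_j=0$ if the knot is pure. The residues are $R_j=z(1-g_jz)(1-2g_jz)$. Put
$$U_1=\frac{t_1(t-t_2)}{(t_1-t_2)(t-t_1)},\qquad U_2=\frac{t_2(t-t_1)}{(t_2-t_1)(t-t_2)},\qquad L=\frac{t_1+t_2}{t_1-t_2}.$$
The cubic $c-U_1R_1-U_2R_2$ has no poles, so it is constant in $t$. By Lemma~\ref{knot} it vanishes at $0$, $1/g_1$, and $1/g_2$. So for some constant $\gamma$,
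\begin{equation}\label{two}
c=\gamma z(1-g_1z)(1-g_2z)+U_1R_1+U_2R_2.
\end{equation}

We first impose the conditions at the axes. We have $A'(0)=\gamma-1$ and $B'(0)=\gamma+1$. Applying~\eqref{index} at $\zeta_+$, the points $\zeta=0$ and $\zeta=-1$ lie at
$$z=\gamma-\tfrac12+\mu=:1/X_0,\qquad z=\gamma-\tfrac12=:1/X_1.$$
The cubics $A$ and $B$ vanish at these points, with derivatives $2\mu$ and $-\frac12$. Therefore
\begin{align*}
A&=(\gamma-1)z+(X_0-2)z^2+\big(X_0-(\tfrac12-\mu)X_0^2\big)z^3,\\
B&=(\gamma+1)z-(2+\tfrac52X_1)z^2+(X_1+X_1^2)z^3.
\end{align*}
Put $S=g_1+g_2$, $P=g_1g_2$, and $V=L(g_1-g_2)$. Comparing $B-A$ and $B+A$ with~\eqref{two} gives
\begin{align*}
3S&=\tfrac52X_1+X_0,\\
2S^2-4P&=X_1+X_1^2-X_0+(\tfrac12-\mu)X_0^2,\\
2\gamma S+3V&=4+\tfrac52X_1-X_0,\\
2\gamma P+2VS&=X_1+X_1^2+X_0-(\tfrac12-\mu)X_0^2.
\end{align*}
Let $s=X_1/X_0$, so that $X_1=(s-1)/\mu$. The first three equations express $S$, $P$, and $V$ in terms of $s$. In particular
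$$72P=X_0^2\big(7s^2+(20-18\mu)s+18\mu-5\big).$$
The fourth equation becomes
\begin{equation}\label{cubic}
\begin{aligned}
(s-2)(15s^2-19s+14)&=0&&\text{if }\mu=\tfrac16,\\
(5s-7)(25s^2-64s+64)&=0&&\text{if }\mu=\tfrac1{10}.
\end{aligned}
\end{equation}
At these roots $P\neq0$, so both knots are mixed.

Next we use the coefficient of $z^6$ in~\eqref{K}. Combined with~\eqref{Y}, it reads
$$\theta c_3+(c_2-1)(2c_2-1)=c_3\,\big(2Yf_4+\theta Y/Y-4c_1+\mathrm{const}\big).$$
Call the left side $\Phi$. The bracket on the right is regular at the non-singular ordinary knots, since they have $e=3$. It is regular at $t=0$ and $t=\infty$, since $k=2$ gives $e_u/q=J$ and $e_v/p=J'$. The singular knots have $b=1$, so $c_3\neq0$ there. Hence $\Phi/c_3$ has only simple poles, at $t_1$ and $t_2$, and
$$\Phi=c_3\,(\beta_0+\beta_1U_1+\beta_2U_2)$$
for some constants $\beta_j$. Now $U_1U_2$ is constant, and
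\begin{gather*}
c_2=-\gamma S-3g_1U_1-3g_2U_2,\qquad c_3=\gamma P+2g_1^2U_1+2g_2^2U_2,\\
\theta U_1=U_1(U_2-U_1+L),\qquad\theta U_2=U_2(U_1-U_2-L).
\end{gather*}
The coefficients of $U_1^2$ and $U_2^2$ give $\beta_1=\beta_2=8$. Those of $U_1$ and $U_2$ give
$$\pm2Lg_j^2+(12\gamma S+9)g_j=2\beta_0g_j^2+8\gamma P,$$
with the upper sign for $j=1$. Eliminating $\beta_0$ yields
$$4VP=(S^2-4P)(4\gamma S+9).$$
In terms of $s$ this is
$$\begin{aligned}
570s^4-995s^3+1068s^2-144s-104&=0&&\text{if }\mu=\tfrac16,\\
(25s^2-64s+64)(190s^2-91s-20)&=0&&\text{if }\mu=\tfrac1{10}.
\end{aligned}$$
For $\mu=\frac16$ there is no root in common with~\eqref{cubic}. For $\mu=\frac1{10}$ the common roots are $s=(32\pm24i)/25$.

Each of these two values determines $c$, up to rescaling $t$. Since $\gamma+1$ is not real, the multiplicity test at $z=0$ shows that $c$ determines the geometry. So there are at most two geometries with two special knots, and they are $G_6$ and $G_7$.
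\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{thebibliography}{99}

\bibitem{acsw} P.~C.~Argyres, M.~Crescimanno, A.~D.~Shapere, and J.~R.~Wittig, {\em Classification of $N=2$ superconformal field theories with two-dimensional Coulomb branches\/}, arXiv:hep-th/0504070.

\bibitem{alm} P.~C.~Argyres, C.~Long, and M.~Martone, {\em The singularity structure of scale-invariant rank-2 Coulomb branches\/}, arXiv:1801.01122.

\bibitem{am1} P.~C.~Argyres and M.~Martone, {\em The rank 2 classification problem I: scale invariant geometries\/}, arXiv:2209.09248.

\bibitem{am3} P.~C.~Argyres and M.~Martone, {\em The rank-2 classification problem III: curves with additional automorphisms\/}, arXiv:2209.10555.

\bibitem{bh} F.~Beukers and G.~Heckman, {\em Monodromy for the hypergeometric function ${}_nF_{n-1}$\/}, Invent. Math. {\bf 95} (1989), 325--354.

\bibitem{cc} M.~Caorsi and S.~Cecotti, {\em Geometric classification of 4d $\mathcal N=2$ SCFTs\/}, JHEP {\bf 07} (2018), 138.

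\bibitem{cecotti} S.~Cecotti, {\em Direct and inverse problems in special geometry\/}, arXiv:2312.02536.

\bibitem{cdmm} S.~Cecotti, M.~Del Zotto, M.~Martone, and R.~Moscrop, {\em The characteristic dimension of four-dimensional $\mathcal N=2$ SCFTs\/}, arXiv:2108.10884.

\bibitem{cfg} F.~Cl\'ery, C.~Faber, and G.~van der Geer, {\em Covariants of binary sextics and vector-valued Siegel modular forms of genus two\/}, arXiv:1606.07014.

\bibitem{deligne} P.~Deligne, {\em Un th\'eor\`eme de finitude pour la monodromie\/}, in Discrete groups in geometry and analysis, Progr. Math. {\bf 67}, Birkh\"auser, 1987, 1--19.

\bibitem{igusa} J.~Igusa, {\em On Siegel modular forms of genus two\/}, Amer. J. Math. {\bf 84} (1962), 175--200.

\bibitem{katz} N.~Katz, {\em Rigid local systems\/}, Ann. of Math. Studies {\bf 139}, Princeton University Press, 1996.

\bibitem{markushevich} D.~Markushevich, {\em Lagrangian families of Jacobians of genus 2 curves\/}, J. Math. Sci. {\bf 82} (1996), 3268--3284.

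\bibitem{matsushita} D.~Matsushita, {\em Higher direct images of dualizing sheaves of Lagrangian fibrations\/}, Amer. J. Math. {\bf 127} (2005), 243--259.

\bibitem{sawon} J.~Sawon, {\em Fibrations on four-folds with trivial canonical bundles\/}, arXiv preprint, April 2009.

\bibitem{schmid} W.~Schmid, {\em Variation of Hodge structure: the singularities of the period mapping\/}, Invent. Math. {\bf 22} (1973), 211--319.

\end{thebibliography}

\end{document}
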